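\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\clique}{\textsc{Congested Clique}\xspace}
\newcommand{\congest}{\textsc{Congest}\xspace}
\newcommand{\eps}{\varepsilon}

\title{Weighted Girth and Shortest Even Cycles in a Constant Number of Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Censor-Hillel, Fischer, Gonen, Le Gall, Leitersdorf and Oshman showed that the girth of an unweighted graph can be approximated to within an additive $1$ in $O(1)$ rounds of the \clique model. We strengthen this theorem in two directions and determine what any better approximation would cost.

First, we give a deterministic $O(1)$-round algorithm for \emph{weighted} graphs. It finds a cycle whose weight exceeds the girth by at most the weight of the third heaviest edge of a minimum weight cycle. This is a $4/3$-approximation in general, and the $+1$ approximation for unit weights.

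Second, in unweighted graphs we compute the \emph{exact} length of a shortest even cycle in $O(1)$ rounds. We also compute the exact girth in $O(1)$ rounds whenever it is at least $\sqrt{\log n}$, improving the earlier threshold of $\log n$.

Finally, we show that approximating the weighted girth within any constant ratio strictly between $1$ and $4/3$ has the same round complexity as triangle detection, up to constant factors. The same holds for the exact unweighted girth.
\end{abstract}

\section{Introduction}

The girth $g$ of a graph is the minimum weight of a cycle in it. This paper studies how much can be learned about the girth in a constant number of rounds of all-to-all communication. The difficulty is that a lightest cycle may have many edges, so there is no time to explore it hop by hop, or even by repeated doubling from single edges.

In the \clique model there are $n$ nodes, and in each synchronous round every node may send a different $O(\log n)$-bit message to every other node. The input is a simple undirected graph $G$ on these nodes, and each node initially knows its incident edges. Weights are positive integers bounded by a polynomial in $n$. For \emph{unweighted} graphs, Censor-Hillel et al.~\cite{CFGLLO} gave a deterministic $O(1)$-round algorithm that outputs an integer $a$ with $g\in\{a,a+1\}$. Our main result removes the restriction to unweighted graphs. For a cycle $C$, let $w(C)$ be its weight and let $w_3(C)$ be the weight of its third heaviest edge.

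\begin{theorem}\label{thm:main}
There is a deterministic $O(1)$-round \clique algorithm that, given a weighted graph $G$, either reports that $G$ is a forest or makes all nodes learn a cycle $\widehat C$ such that
\[
w(\widehat C)\le w(C)+w_3(C)\qquad\text{for every cycle $C$ of $G$.}
\]
In particular $w(\widehat C)\le \frac43 g$, and $w(\widehat C)\le g+1$ if $G$ is unweighted.
\end{theorem}

To our knowledge, no constant-round algorithm with any constant ratio was known for weighted graphs. For comparison, the best known approximation of weighted all-pairs distances in $O(1)$ rounds has ratio $O(\log n)$~\cite{BCCDL}.

We keep the two-phase plan of~\cite{CFGLLO}: learn all neighborhoods up to a constant fraction of the girth, and then double the radius a constant number of times. Both phases need new implementations. With weights, large girth does not make the graph sparse, and a light path may have nearly $n$ edges. In the first phase we therefore charge each edge the logarithm of the density of the graph formed by the lighter edges. A light path has small total charge, and this lets $n$ nodes cover all light paths. In the second phase there are polynomially many candidate radii. We choose among them by counting each walk at a canonical interior vertex, where it can be counted for all radii at once.

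Our second contribution gives exact answers in unweighted graphs.

\begin{theorem}\label{thm:exact}
Let $G$ be an unweighted graph. There are deterministic \clique algorithms that
\begin{enumerate}
\item[(a)] output the length of a shortest even cycle, or report that there is none, in $O(1)$ rounds;
\item[(b)] output the girth $g$ in $O\bigl(n^{1/(k(2k+1))}\bigr)$ rounds, where $k=\lfloor (g-1)/2\rfloor$. The hidden constant is absolute, so this is $O(1)$ rounds whenever $g\ge\sqrt{\log n}$.
\end{enumerate}
\end{theorem}

The exponent in (b) is that of~\cite[Proposition 1]{CFGLLO}. The algorithms there lose factors polynomial in the cycle length, so they take polylogarithmic time for both tasks, and their constant-round algorithm is exact for $g\ge\log n$. We remove these factors with a listing procedure whose constant does not depend on the size of the subgraph.

One would like to have the exact girth of every graph in $O(1)$ rounds. We do not achieve this. Our final result shows that, for unweighted graphs, it is equivalent to constant-round triangle detection. Let $T(n)$ be the deterministic round complexity of triangle detection, and let $W$ be the largest edge weight.

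\begin{theorem}\label{thm:triangle}
For every $\eps\in(0,1]$ there is a deterministic \clique algorithm that takes $O(\eps^{-3}(T(n)+1))$ rounds and outputs a number $a$ with $g\le a\le g+\eps\min\{W,g\}$. Consequently, each of the following problems has round complexity $\Theta(T(n)+1)$:
\begin{itemize}
\item computing the exact girth of an unweighted graph;
\item approximating the girth of a weighted graph within a fixed ratio $\alpha\in(1,4/3)$.
\end{itemize}
\end{theorem}

Together, Theorems~\ref{thm:main} and~\ref{thm:triangle} classify every constant ratio $\alpha>1$. The complexity is $O(1)$ for $\alpha\ge 4/3$, and it is that of triangle detection for $\alpha<4/3$.

\subparagraph*{Related work.}
In the sequential setting, Itai and Rodeh~\cite{IR} obtained a $+1$ approximation in $O(n^2)$ time by stopping each breadth-first search at its first cycle. They also reduced exact girth to triangle detection. For weighted graphs, Lingas and Lundell~\cite{LL} obtained ratio $2$ in near-quadratic time. Roditty and Tov~\cite{RT} obtained ratio $4/3$, as well as an additive error equal to the heaviest edge of a minimum cycle; see also~\cite{KRSVZ}. Our rule for turning neighborhoods into a cycle follows this line of work, and the bound $w_3(C)$ combines the two guarantees of~\cite{RT}. Our contribution is to compute these neighborhoods in constant time. The reduction in Theorem~\ref{thm:triangle} uses the decomposition of a minimum cycle into two shortest paths and one edge, as do Roditty and Vassilevska Williams~\cite{RW}. Yuster and Zwick~\cite{YZ} found a shortest even cycle in $O(n^2)$ time.

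In the \clique model, triangle detection and exact unweighted girth take $n^{1-2/\omega+o(1)}$ rounds~\cite{CKKLPS}, where $\omega$ is the matrix multiplication exponent. With the recent bound $\omega\le 9/4$~\cite{OAI}, this is $n^{1/9+o(1)}$. Lower bounds in this model are obstructed by its ability to simulate circuits~\cite{DKO}. Weighted all-pairs distances can be approximated within $2+\eps$ in polylogarithmic time~\cite{CDKL}, and within a constant in $O(\log\log\log n)$ rounds~\cite{BCCDL}. Subgraph listing by assigning tuples of vertex classes to nodes is due to Dolev, Lenzen and Peled~\cite{DLP}. Recent work on weighted girth~\cite{Chang,CLM} concerns the \congest and broadcast models. In particular, Chang et al.~\cite{Chang} obtain ratio $k+1$ in $\widetilde O(n^{1/k})$ rounds of the broadcast clique.

\section{Preliminaries}

\subparagraph*{Definitions.}
We write $m$ for the number of edges, and a \emph{word} is $O(\log n)$ bits. Logarithms are to base $2$. As usual, local computation is unrestricted. We assume that $n$ exceeds a sufficiently large constant, since otherwise all nodes can learn $G$.

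Throughout, \emph{walk} means a non-backtracking walk. This is a sequence $v_0,\dots,v_j$, with $j\ge0$, in which consecutive vertices are adjacent and $v_{i-1}\neq v_{i+1}$. Its weight is the sum of its edge weights, with multiplicity. The \emph{record} of a walk consists of its weight, its first two vertices and its last two vertices (only $v_0$ if $j=0$). The records of $P$ and $Q$ determine whether the concatenation $PQ$ is a walk, and they determine its record. Distinct walks may have equal records, so records are always counted with multiplicity.

\begin{definition}
Two distinct walks form a \emph{collision} if they have the same first vertex and the same last vertex. The \emph{height} of the collision is the larger of their weights. The \emph{collision radius} $\rho$ of $G$ is the least height of a collision.
\end{definition}

In a forest there is at most one walk between two given vertices. Hence the union of two colliding walks contains a cycle. Also, one traversal of a cycle collides with a walk that has no edges. For a graph with a cycle, these two facts give
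\begin{equation}\label{eq:rho}
\rho\le g\le 2\rho .
\end{equation}
The walks from $x$ of weight less than $\rho$ have distinct endpoints and are closed under taking prefixes. They are therefore the root paths of a tree $T_x$. For $v\in T_x$, let $d_x(v)$ be the weight of the path from $x$ to $v$ in $T_x$. Reversing walks shows that $v\in T_x$ if and only if $x\in T_v$, and that then $d_x(v)=d_v(x)$.

We use the Moore bound in the following form.

\begin{lemma}\label{lem:moore}
Let $D\ge2$ and $k\ge1$ be integers with $D^k\ge n$. Every $n$-vertex graph with at least $Dn$ edges has a cycle with at most $2k$ edges.
\end{lemma}
\begin{proof}
Repeatedly delete vertices of degree at most $D$. Deleting all vertices would remove at most $D(n-1)$ edges, so a subgraph of minimum degree at least $D+1$ remains. From any of its vertices there are at least $(D+1)D^{k-1}>n$ walks with $k$ edges, and two of them collide.
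\end{proof}

\subparagraph*{Routing and selection.}
We rely on two known primitives, both deterministic.

\begin{lemma}[Lenzen~\cite{Lenzen}]\label{lem:lenzen}
If every node is the source and the target of $O(n)$ words, these can be delivered in $O(1)$ rounds. If every node holds $O(n)$ keys of $O(1)$ words each, the keys can be sorted and ranked in $O(1)$ rounds, with node $i$ receiving the $i$th block of the sorted order.
\end{lemma}

\begin{lemma}[{\cite[Lemma 3 and Corollary 7]{CFGLLO}}]\label{lem:route}
Suppose that every node starts with $O(n)$ words of input, and that $O(1)$ rounds of a deterministic algorithm have been executed. For $x\ge1$, any set of messages in which every node is the target of $O(nx)$ words can then be delivered in $O(x)$ rounds, however many words each node has to send.
\end{lemma}

In particular, any $O(n)$ words can be made known to all nodes in $O(1)$ rounds. The next lemma lets us work with families of walks that are far too large to communicate.

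\begin{lemma}[Truncation]\label{lem:trunc}
Let $\mathcal F$ be a finite set of walks whose weights have a known bound $n^{O(1)}$. Suppose that, after $O(1)$ rounds of a deterministic algorithm, each walk of $\mathcal F$ has exactly one owner, and each node can compute the records of the walks it owns. Let $h$ be the least height of a collision within $\mathcal F$, with $h=\infty$ if there is none. In $O(1)$ further rounds:
\begin{enumerate}
\item all nodes learn $h$ and, if it is finite, the two records of a collision of height $h$;
\item the record of every walk in $\mathcal F$ of weight less than $h$ is delivered to its first and last vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
We first select the $n^2+1$ lightest walks, or all walks if there are fewer. To test $n$ thresholds $t_1,\dots,t_n$ simultaneously, every node sends to node $j$ the number of its walks of weight at most $t_j$, capped at $n^2+1$. Node $j$ broadcasts the sum. The weights are polynomially bounded, so an $n$-ary search takes $O(1)$ rounds. It either shows that $|\mathcal F|\le n^2$, or finds the least $t$ such that more than $n^2$ walks have weight at most $t$.

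In the latter case, each node broadcasts its capped numbers of walks of weight less than $t$ and of weight exactly $t$. We select all walks of the first kind, and fill up to $n^2+1$ with walks of the second kind in order of owner. In either case, the broadcast counts let us number the selected records consecutively. We spread them evenly over the nodes using Lemma~\ref{lem:route}.

At most $n^2$ walks of $\mathcal F$ have weight less than $h$, because these walks have distinct ordered pairs of endpoints. Hence all of them are selected. We claim that the least height $h'$ of a collision among the selected walks is $h$. This is clear if every walk is selected. Otherwise $h'$ is finite by the pigeonhole principle. If $h'>h$, then some walk heavier than $h$ is selected. So is every walk of weight at most $h$, which gives $h'\le h$, a contradiction.

Now sort the selected records by first vertex, last vertex and weight. If $h$ is finite, a collision of height $h$ appears as two consecutive records. Each node passes its last record to the next node, and then broadcasts the lowest collision that it sees. This proves the first claim. For the second, each vertex is the first vertex of at most $n$ walks of weight less than $h$, and the last vertex of at most $n$. Lemma~\ref{lem:lenzen} delivers their records.
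\end{proof}

\section{Deterministic $O(1)$ Round Algorithm for Weighted Girth}

In this section we prove Theorem~\ref{thm:main}. If $m\le2n$, all nodes learn $G$ and solve the problem locally. We therefore assume that $m>2n$, so that $G$ has a cycle. The algorithm computes $\rho$ and all the trees $T_x$, and its progress is measured as follows.

\begin{definition}
The network is \emph{at radius $r$} if the following hold.
\begin{enumerate}
\item All nodes know $r$ and a value $U$. Either $U=\infty$, or they also know the records of a collision of height $U$.
\item Each node $x$ holds the records of exactly those walks from $x$ whose weight is at most $r$ and less than $U$. No two of these walks collide.
\end{enumerate}
\end{definition}

By reversal, each node then also knows the records of such walks that end at it. The first phase reaches a constant fraction of the girth.

\begin{theorem}\label{thm:init}
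In $O(1)$ rounds the network can reach an integer radius $r_0$ with $0\le r_0\le W\log n$ and $32(r_0+1)>g$.
\end{theorem}

The second phase doubles the radius.

\begin{theorem}\label{thm:double}
If the network has reached an integer radius $r\le n^{O(1)}$ in $O(1)$ rounds, it can reach radius $2r+1$ in $O(1)$ further rounds.
\end{theorem}

We derive Theorem~\ref{thm:main} from these statements in Section~\ref{sec:mainproof}, and prove them in Sections~\ref{sec:phase1} and~\ref{sec:phase2}.

\subsection{Proving Theorem~\ref{thm:main}}\label{sec:mainproof}

\begin{lemma}\label{lem:split}
Let $C$ be a cycle in which every edge weighs less than $w(C)/2$. Then two vertices of $C$ split it into two arcs, each of weight at most $(w(C)+w_3(C))/2$.
\end{lemma}
\begin{proof}
Let $e_1,e_2$ be the two heaviest edges. Start with the arc consisting of $e_1$. Extend it one edge at a time, at either end and never by $e_2$, until it equals $C-e_2$. Its weight starts below $w(C)/2$, ends above $w(C)/2$, and grows in steps of at most $w_3(C)$. At some point it is therefore within $w_3(C)/2$ of $w(C)/2$. Take this arc and its complement.
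\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:init} once and Theorem~\ref{thm:double} five times. The resulting radius is $32(r_0+1)-1\ge g\ge\rho$. We have $U\ge\rho$ by the definition of $\rho$. If $U>\rho$, the two walks of a collision of height $\rho$ would both be held by their first vertex, which is excluded. Hence $U=\rho$. Each node $x$ now knows $T_x$ and $d_x$, since the record of a walk gives the parent of its last vertex.

We form two kinds of candidate cycles.
\begin{enumerate}
\item Let $x$ be the first vertex of the known collision of height $\rho$. Removing the last edge from either walk, if it has one, leaves a root path of $T_x$. So $x$ can reconstruct both walks and their edge weights from the records. It picks a cycle in their union, which has weight at most $2\rho$.
\item Every node $x$ considers each incident edge $xv$ such that $v\in T_x$ and $xv$ is not an edge of $T_x$. This edge closes a cycle of weight $d_x(v)+w(xv)$.
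\end{enumerate}
Each node broadcasts the weight of its lightest candidate. The lightest candidate overall, $\widehat C$, is then sent to all nodes. The whole algorithm takes $O(1)$ rounds.

Fix any cycle $C$. If all its edges weigh less than $w(C)/2$, the two arcs of Lemma~\ref{lem:split} collide. Hence $w(\widehat C)\le2\rho\le w(C)+w_3(C)$.

Otherwise some edge $xv$ of $C$ weighs at least $w(C)/2$. The path $P=C-xv$ then weighs at most $w(C)/2$. If $\rho\le w(P)$, then $w(\widehat C)\le2\rho\le w(C)$. If $\rho>w(P)$, then $P$ is the path from $x$ to $v$ in $T_x$, and $C$ itself is a candidate of the second kind.

This proves the main inequality. The remaining claims follow by taking $C$ to be a minimum cycle, since $w_3(C)\le w(C)/3$.
\end{proof}

\subsection{Phase I: Listing the Light Walks}\label{sec:phase1}

We prove Theorem~\ref{thm:init}. Write $L=\log n$. As in~\cite{CFGLLO}, nodes learn unions of pieces of the edge set. Here the sizes of the pieces depend on the weights.

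\subparagraph*{Step 1: Choosing the radius.}
Rank the edges from $1$ to $m$ by nondecreasing weight, using Lemma~\ref{lem:lenzen}. The edges of rank at most $2n$ are the \emph{base edges}, and all nodes learn them. For $i\ge1$, \emph{class $i$} consists of the edges with rank in $(2^in,2^{i+1}n]$. Class $1$ is nonempty, and every nonempty class has $i<L$.

For each nonempty class, let $t_i$ be the weight of the edge of rank $2^in$. All nodes learn these values and compute
\[
s=\min_i \frac{t_i}{i},\qquad r_0=\left\lfloor \frac{Ls}{8}\right\rfloor .
\]
Apply Lemma~\ref{lem:moore} to the $2^in$ lightest edges, with $D=2^i$ and $k=\lceil L/i\rceil\le 2L/i$. It gives a cycle of weight at most $4Lt_i/i$. Thus $g\le4Ls<32(r_0+1)$. Clearly also $r_0\le WL$. Note that
\begin{equation}\label{eq:charge}
\text{every edge of class $i$ has weight at least $t_i\ge is$.}
\end{equation}

\subparagraph*{Step 2: Distributing the edges.}
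Cut class $i$ into \emph{chunks} of consecutive ranks, each of size $\lceil in/L\rceil\le 2in/L$ except possibly the last. There are at most $\lceil2^iL/i\rceil\le2^{i+1}L/i$ such chunks, and we give each of them \emph{cost} $i$. A \emph{bundle} is a set of chunks, possibly empty, of total cost at most $L/8$. A bundle contains at most $(2n/L)(L/8)=n/4$ edges.

There are at most $n$ bundles. To see this, sum $16^{L/8-\mathrm{cost}(S)}$ over all sets $S$ of chunks. Every bundle contributes at least $1$, so the number of bundles is at most
\[
16^{L/8}\prod_{i\ge1}\bigl(1+16^{-i}\bigr)^{2^{i+1}L/i}
\le \sqrt n\,\exp\Bigl(2L\sum_{i\ge1}\frac{8^{-i}}{i}\Bigr)
=\sqrt n\,\Bigl(\frac{64}{49}\Bigr)^{L}\le n .
\]
The last step uses $64/49<\sqrt2$. The list of bundles depends only on $n$ and $m$, so all nodes can agree on an assignment of bundles to distinct nodes. By Lemma~\ref{lem:route}, in $O(1)$ rounds each node learns the edges of its bundle, with their ranks and weights.

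\subparagraph*{Step 3: Delivering the walks.}
Let $\mathcal F$ be the set of all walks of weight at most $r_0$. It is finite because weights are positive. By~\eqref{eq:charge}, the chunks met by a walk of $\mathcal F$ have total cost at most $r_0/s\le L/8$, so they form a bundle. We let the node assigned to this bundle own the walk. That node knows the base edges and its own chunks, so it can enumerate exactly the walks it owns. Applying Lemma~\ref{lem:trunc} and setting $U=h$ puts the network at radius $r_0$. \qed

\subsection{Phase II: Doubling the Radius}\label{sec:phase2}

We prove Theorem~\ref{thm:double}. Every walk of weight in $(r,2r+1]$ has a unique decomposition
\begin{equation}\label{eq:decomp}
P\,e\,Q,\qquad w(P)\le r<w(Pe),
\end{equation}
in which $e$ is a single edge. Since weights are integers, $w(Q)\le r$. We attach $e$ and $Q$ in separate steps. Whenever Lemma~\ref{lem:trunc} returns a height $h<U$, we set $U=h$, remember the new collision, and discard all records of weight at least $U$.

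\subparagraph*{Step 1: Crossing the boundary.}
Let $\mathcal A$ be the set of walks $Pe$ such that $w(P)\le r<w(Pe)\le2r+1$ and $w(Pe)<U$. Let the last vertex of $P$ own $Pe$. This vertex knows the record of $P$ and the edge $e$, so Lemma~\ref{lem:trunc} applies. After the update of $U$, every node $y$ has the records of all walks in $\mathcal A$ that end at $y$ and have weight less than $U$.

\subparagraph*{Step 2: Completing the walks.}
Let $\mathcal B$ be the set of all walks whose weight is at most $2r+1$ and less than the current $U$. A walk of weight at most $r$ is owned by its first vertex, which already holds its record. Any other walk of $\mathcal B$ is owned by the vertex $y$ between $e$ and $Q$ in~\eqref{eq:decomp}.

Node $y$ has the record of $Pe$ from Step~1. It also holds the record of $Q$, because $w(Q)\le r$ and $w(Q)<U$. It goes over all such pairs of records, and keeps those whose concatenation is a walk that satisfies the two weight bounds. By the uniqueness of~\eqref{eq:decomp}, this produces each walk owned by $y$ exactly once.

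Apply Lemma~\ref{lem:trunc} to $\mathcal B$ and update $U$. Each node now has the records of exactly the walks from it whose weight is at most $2r+1$ and less than $U$, and no two of them collide. The network is at radius $2r+1$. \qed

\section{Exact Cycle Lengths in Unweighted Graphs}

In this section we prove Theorem~\ref{thm:exact}. For short cycles we use the following known results.

\begin{lemma}[\cite{CKKLPS} and {\cite[Theorem 2]{CFGLLO}}]\label{lem:known}
A $4$-cycle can be detected deterministically in $O(1)$ rounds. For every constant $p$, all cycles of length $p$ can be listed deterministically in $O(1+m/n^{1+2/p})$ rounds.
\end{lemma}

For long cycles we need a bound whose constant does not grow with $p$.

\begin{theorem}\label{thm:cover}
Let $G$ be a graph with no $4$-cycle and with $m\le n^{8/7}$, and let $p\ge1$ be an integer. There is a deterministic algorithm, taking $O(1+m/n^{1+2/p})$ rounds with an absolute hidden constant, after which the following holds. For every set $Y$ of at most $p$ vertices, some node knows all edges of $G[Y]$.
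\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
(a) If $m\le4n$, all nodes learn $G$. Otherwise let $k\ge1$ be the largest integer with $m\le4n^{1+1/k}$. The graph has a bipartite subgraph with at least $m/2>2n^{1+1/(k+1)}$ edges. Lemma~\ref{lem:moore}, with $D=\lceil n^{1/(k+1)}\rceil$, gives a cycle of length at most $2k+2$ in this subgraph, and that cycle is even. It therefore suffices to find the shortest even cycle of length at most $2k$, and to output $2k+2$ if there is none.

For $k\le7$, Lemma~\ref{lem:known} lists the cycles of each even length up to $2k$ in $O(1)$ rounds. For $k\ge8$, first test for a $4$-cycle. If there is none, apply Theorem~\ref{thm:cover} with $p=2k$, which is allowed because $m\le4n^{9/8}\le n^{8/7}$. This takes $O(1)$ rounds. Each node then broadcasts the length of the shortest even cycle that it sees.

(b) If $m\le2n$, all nodes learn $G$. Otherwise compute $\rho$ as in Section~\ref{sec:mainproof}. Splitting a shortest cycle into two nearly equal arcs and using~\eqref{eq:rho} shows that $\rho=\lceil g/2\rceil$. So all nodes know $k=\rho-1$, and $g\in\{2k+1,2k+2\}$.

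By Lemma~\ref{lem:moore}, $m<\lceil n^{1/k}\rceil n\le2n^{1+1/k}$. We look for a cycle of length $p=2k+1$, using Lemma~\ref{lem:known} if $k\le7$ and Theorem~\ref{thm:cover} if $k\ge8$. The number of rounds is
\[
O\bigl(1+n^{1/k-2/(2k+1)}\bigr)=O\bigl(n^{1/(k(2k+1))}\bigr).
\]
Finally, $k(2k+1)\ge(g-2)(g-1)/2\ge g^2/9$, so this is $O(1)$ when $g\ge\sqrt{\log n}$.
\end{proof}

\subsection{A Balanced Partition}

To prove Theorem~\ref{thm:cover}, we make a small quotient of $G$ known to all nodes. Each node can then compute the same well-balanced partition from it.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
If $n^{1/p}<2e$, then the claimed bound allows all nodes to learn $G$. Assume that $n^{1/p}\ge2e$.

\subparagraph*{Removing high degrees.}
Two vertices have at most one common neighbor. By inclusion--exclusion, any $h$ vertices have total degree at most $n+\binom h2$, which is at most $2n$ for $h\le\lceil\sqrt n\rceil$. Hence fewer than $\lceil\sqrt n\rceil$ vertices have degree greater than $2\sqrt n$, and together they touch at most $2n$ edges. All nodes learn these edges, and we delete them.

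\subparagraph*{Building the quotient.}
Fix a prime $q\in[n^{1/3},2n^{1/3}]$. Assign to the vertices distinct polynomials $f_v$ over $\mathbb F_q$ of degree at most $2$. Each $t\in\mathbb F_q$ defines a coloring $v\mapsto f_v(t)$, and each edge is monochromatic for at most two values of $t$. One node for each $t$ collects and broadcasts the number of monochromatic edges. We choose a $t$ for which this number is at most $2m/q\le n$. All nodes learn these edges, and we delete them too.

Let $G'$ be the remaining graph, and broadcast its degrees, which are at most $2\sqrt n\le n^{2/3}$. Greedily cut each color class into \emph{groups} of total degree at most $2n^{2/3}$, so that all but one group of each color have total degree at least $n^{2/3}$. The number of groups is at most
\[
q+2m/n^{2/3}\le 2n^{1/3}+2n^{10/21}\le\sqrt n .
\]
No edge of $G'$ lies inside a group. Assign each pair of groups to its own node, which collects and broadcasts the number of edges between the two groups. Everything so far takes $O(1)$ rounds.

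\subparagraph*{Choosing the partition.}
Let $b=\lfloor n^{1/p}/e\rfloor\ge n^{1/p}/(2e)$. We distribute the groups among $pb$ \emph{parts}. For a set $I$ of $p$ parts, let $X_I$ be the number of edges of $G'$ with both ends in the union of these parts. There are $\binom{pb}{p}\le(eb)^p\le n$ sets $I$.

Suppose that each group chooses a part uniformly and independently. The two ends of every edge are in different groups, so $\mathbb E X_I\le m/b^2$. Moving one group changes $X_I$ by at most the total degree of that group. The squares of these total degrees sum to at most $2n^{2/3}\cdot2m\le4n^{38/21}$. The bounded differences inequality~\cite{McD} gives
\[
\Pr\bigl[X_I>m/b^2+n\bigr]\le\exp\Bigl(-\frac{2n^2}{4n^{38/21}}\Bigr)<\frac1n .
\]
So some distribution satisfies $X_I\le n+4e^2m/n^{2/p}$ for all $I$. The values $X_I$ are determined by the broadcast counts. All nodes can therefore find the lexicographically first such distribution without communication.

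Assign the sets $I$ to distinct nodes, and let the node of $I$ learn its $X_I$ edges. By Lemma~\ref{lem:route} this takes $O(1+m/n^{1+2/p})$ rounds. A set $Y$ of at most $p$ vertices lies in the union of some $p$ parts. The corresponding node knows $G'[Y]$ and all the deleted edges.
\end{proof}

\section{Below $4/3$: Equivalence with Triangle Detection}

In this section we prove Theorem~\ref{thm:triangle}. A cycle of weight less than $2\rho$ consists of two paths of some tree $T_x$ and one more edge, which suggests looking for a triangle $x,u,v$. We must exclude the triangles in which $uv$ is itself an edge of $T_x$. For such an edge $w(uv)=|d_x(u)-d_x(v)|$. For the edge we are looking for, this equality fails by at least the current error $2\rho-g$. Coarse rounding therefore separates the two cases.

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
We may assume that $m>2n$. Compute $\rho$ and the trees $T_x$ in $O(1)$ rounds, and put
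\[
M=\min\{W,\rho\}\le\min\{W,g\},\qquad \eta=\eps M/3 .
\]
Cover each of $[\rho-2M,\rho)$ and $[0,2M]$ by $O(1/\eps)$ half-open intervals of length $\eta$. Let $[i,i+\eta)$ and $[j,j+\eta)$ be intervals of the first cover, and let $[h,h+\eta)$ be an interval of the second. Call $(i,j,h)$ \emph{admissible} if $h\ge|i-j|+\eta$.

For each admissible triple, define a tripartite graph $H_{ijh}$ with three copies $v_1,v_2,v_3$ of every vertex $v$. Its edges are
\begin{itemize}
\item $x_1u_2$, if $u\in T_x$ and $d_x(u)\in[i,i+\eta)$;
\item $x_1v_3$, if $v\in T_x$ and $d_x(v)\in[j,j+\eta)$;
\item $u_2v_3$, if $uv$ is an edge of $G$ and $w(uv)\in[h,h+\eta)$.
\end{itemize}
The output $a$ is the minimum of $2\rho$ and of the values $i+j+h+3\eta$ over all admissible triples for which $H_{ijh}$ has a triangle.

\subparagraph*{Round complexity.}
Each node knows the edges at its three copies, because $d_x(v)=d_v(x)$. Split each side of $H_{ijh}$ into four nearly equal blocks. Every triangle lies in one of $64$ induced subgraphs, each with at most $n$ vertices. Each of these is routed to the nodes by Lemma~\ref{lem:lenzen} and tested in $T(n)$ rounds. There are $O(\eps^{-3})$ triples.

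\subparagraph*{The output is at least $g$.}
We have $2\rho\ge g$. If $x_1u_2v_3$ is a triangle of $H_{ijh}$, then
\[
|d_x(u)-d_x(v)|<|i-j|+\eta\le h\le w(uv).
\]
So $uv$ is not an edge of $T_x$. It closes a cycle of weight at most $d_x(u)+d_x(v)+w(uv)<i+j+h+3\eta$.

\subparagraph*{The output is at most $g+3\eta$.}
This is immediate if $2\rho-g\le3\eta$, so assume that $2\rho-g>3\eta$. Take a minimum cycle and traverse it from one of its vertices $x$. Let $uv$ be the edge on which the traversed weight first exceeds $g/2$. Let $y$ be the weight of the arc from $x$ to $u$, let $z$ be the weight of the remaining arc from $v$ to $x$, and write $w=w(uv)$. Either arc may have no edges.

We have $y+w+z=g$ and $y,z\le g/2<\rho$. Thus $d_x(u)=y$ and $d_x(v)=z$. The two walks around the cycle from $x$ to $v$ have weights $y+w$ and $z$. They collide, so $y+w\ge\rho$. In the same way, $z+w\ge\rho$. It follows that
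\[
w-|y-z|=\min\{2(y+w)-g,\;2(z+w)-g\}\ge2\rho-g>3\eta .
\]
Also $w\le\min\{W,g\}\le2M$, and hence $y,z\in[\rho-2M,\rho)$. Let $i,j,h$ be the left endpoints of intervals containing $y,z,w$, respectively. Then $h-|i-j|>w-|y-z|-2\eta>\eta$, so this triple is admissible. The graph $H_{ijh}$ contains the triangle $x_1u_2v_3$, and $i+j+h+3\eta\le g+3\eta$.

\subparagraph*{Consequences.}
For an unweighted graph, take $\eps=1/2$ and output $\lfloor a\rfloor=g$. For ratio $\alpha$, take $\eps=\alpha-1$. Conversely, an estimate in $[g,\alpha g]$ with $\alpha<4/3$ distinguishes $g=3$ from $g\ge4$ in an unweighted graph, and so it detects triangles.
\end{proof}

For constant $\eps$ the reduction makes $O(1)$ calls to triangle detection. The two equivalences therefore also hold for randomized algorithms that succeed with high probability.

\section{Discussion: What Remains for Exact Girth}

Neither the ratio $4/3$ nor the coefficient of $w_3(C)$ in Theorem~\ref{thm:main} can be lowered in $O(1)$ rounds unless triangles can be detected in $O(1)$ rounds. Conversely, such a triangle algorithm would give every constant ratio above $1$, as well as the exact unweighted girth. We do not determine $T(n)$.

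The hardness of triangle detection says nothing about inputs that are promised to be triangle-free. For these we obtain the exact girth in $O(1)$ rounds only when $g\ge\sqrt{\log n}$. For constant girth we do not improve the exponents of~\cite{CFGLLO}. The first open case is to distinguish girth $5$ from girth $6$ in $n^{1/10-\Omega(1)}$ rounds.

\end{document}
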